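\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand\la{\lambda}
\newcommand\g{\gamma}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\vL{\varLambda}
\newcommand\D{\Delta}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\Bm{\mathbf m}
\newcommand\Bs{\mathbf s}
\newcommand\FS{\mathfrak S}
\newcommand\Ft{\mathfrak t}
\newcommand\CT{\mathcal T}
\newcommand\sS{\mathsf S}
\newcommand\sT{\mathsf T}
\newcommand\He{\mathscr H}
\newcommand\Sc{\mathscr S}
\newcommand\cas{\circledast}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\coInd{\operatorname{coInd}}
\newcommand\iInd{i\text{-}\operatorname{Ind}}
\newcommand\iRes{i\text{-}\operatorname{Res}}
\newcommand\add{\operatorname{add}}
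\newcommand\cmod{\text{-}\mathrm{mod}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remark{\refstepcounter{thm}\par\medskip\noindent\textbf{Remark \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Biadjointness for cyclotomic $q$-Schur algebras]
{A short proof of biadjointness\\ for cyclotomic $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the permutation modules of an Ariki-Koike algebra restrict to direct sums
of permutation modules. Wada's theorem that induction and restriction for cyclotomic
$q$-Schur algebras are biadjoint follows at once, over any commutative ring in which
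the parameters are invertible. We also give a short proof of the branching rule for
Weyl modules, and recover the categorification of the higher level Fock space.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\Sc_{n,r}$ be the cyclotomic $q$-Schur algebra of Dipper, James and Mathas
\cite{DJM}, that is, the endomorphism algebra of a direct sum of permutation modules
$M^\mu$ over the Ariki-Koike algebra $\He_{n,r}$. In \cite{W}, Wada embedded
$\Sc_{n,r}$ in $\Sc_{n+1,r}$, and obtained a restriction functor $\Res^{n+1}_n$ with a
left adjoint $\Ind^{n+1}_n$ and a right adjoint $\coInd^{n+1}_n$. His main theorem
\cite[Theorem 4.14]{W} states that
\[
\Ind^{n+1}_n\cong\coInd^{n+1}_n
\]
over a field, if the parameters are non-zero. It makes induction exact, and so leads to
a categorification of a Fock space. His proof uses a presentation of $\Sc_{n,r}$, the
branching rule for Weyl modules, a modular system, the double centralizer property, and
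resolutions by projective modules and by tilting modules.

Related functors were constructed by Stroppel and Webster \cite[\S7]{StW} on quiver
Schur algebras, and recently by Song and Wang \cite{SoW} on cyclotomic $q$-web
categories. The latter authors obtain exactness from the projectivity of a bimodule,
prove branching rules, and point out that their construction also applies to
cyclotomic $q$-Schur categories. Both approaches pass through another realization of
$\Sc_{n,r}$.

In this paper, we prove Wada's theorem directly from the definition of $\Sc_{n,r}$. The
point is that, as an $\He_{n,r}$-module, a permutation module of $\He_{n+1,r}$
decomposes as
\begin{equation}\tag{$*$}
M^\nu\cong\bigoplus_{(i,k)}\big(M^{\nu-\ve_{(i,k)}}\big)^{\oplus k},
\end{equation}
where $\nu-\ve_{(i,k)}$ is obtained by shortening the $i$-th row of the $k$-th
component of $\nu$ by one. For $r=1$ this is classical. We have not found it in the
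literature for general $r$.

In \S1, we list the facts that we use: the Ariki-Koike basis, and the theorem of Malle
and Mathas that $\He_{n,r}$ is symmetric. In \S2, we describe Wada's embedding as
$f\mapsto f\otimes1$. In \S3, we prove $(*)$ (Proposition \ref{Prop perm}). In \S4, we
deduce the main theorem over any commutative ring in which the parameters are invertible
(Theorem \ref{Thm main}). No tableaux, Weyl modules or homological algebra enter its
proof. The last two sections are not needed for it. In \S5, we derive the branching rule
for Weyl modules from a factorization of cellular basis elements, and in \S6, we recover
the categorification of the Fock space.

Several ingredients are known. Lemma \ref{Lemma Mackey} is a special case of the Mackey
formula of Kuwabara, Miyachi and Wada \cite{KMW}, which extends that of Vazirani
\cite{V}; we give a direct proof. The identification \eqref{induced perm} of induced
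permutation modules was used by Mathas in \cite{M1}. The two-sided adjunction for
$\He_{n,r}\subset\He_{n+1,r}$ is in \cite[Lemma 2.6]{S}. Transferring functors from a
symmetric algebra to an endomorphism algebra is a familiar technique; see, for example,
\cite[\S3.5]{QS}. No result of \cite{W} is assumed.

\medskip
\textit{Notation and conventions:}
Algebras are over a commutative ring $R$. The permutation modules are right modules,
and modules over cyclotomic $q$-Schur algebras are left modules. We write $A\cmod$ for
the category of finitely generated left $A$-modules, and $\add M$ for the class of
direct summands of finite direct sums of copies of $M$. References to \cite{W} follow
the numbering of the arXiv version of December 2011.

\section{Review of cyclotomic $q$-Schur algebras}

\para
Fix $q\in R^\times$ and $Q_1,\dots,Q_r\in R$. The algebra $\He_n=\He_{n,r}$ has
generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
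\[
(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+q^{-1})=0\quad(i\geq1).
\]
We set $\He_0=R$. Let $*$ be the anti-automorphism fixing the generators, and let
$T_w$ $(w\in\FS_n)$ be the usual elements. Put $L_1=T_0$ and $L_{i+1}=T_iL_iT_i$. The
$L_j$ commute with each other, $T_i$ commutes with $L_j$ for $j\neq i,i+1$, and
symmetric polynomials in $L_1,\dots,L_n$ are central \cite{AK,DJM}. The quadratic
relation gives $T_iL_{i+1}=L_iT_i+(q-q^{-1})L_{i+1}$ for $i\geq1$, and hence, by
induction on $c$,
\begin{equation}\label{TL}
L_i^cT_i=T_iL_{i+1}^c-(q-q^{-1})\sum_{j=1}^cL_i^{c-j}L_{i+1}^j .
\end{equation}

\begin{thm}\label{Thm known}\
\begin{enumerate}
\item {\rm(\cite[Theorem 3.10]{AK})}
The elements $L_1^{c_1}\cdots L_n^{c_n}T_w$ with $0\leq c_i<r$ and $w\in\FS_n$ form an
$R$-basis of $\He_n$.
\item {\rm(\cite{MM})}
If $Q_1,\dots,Q_r\in R^\times$, then $\He_n$ is symmetric, that is,
$\He_n\cong\Hom_R(\He_n,R)$ as $(\He_n,\He_n)$-bimodules.
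\end{enumerate}
\end{thm}

\para\label{para free}
By (i), $\He_n$ is a subalgebra of $\He_{n+1}$, and it commutes with $L_{n+1}$. Put
\[
t_p=T_pT_{p+1}\cdots T_n\quad(1\leq p\leq n),\qquad t_{n+1}=1 .
\]
Each $T_w$ with $w\in\FS_{n+1}$ is uniquely of the form $t_pT_{w'}$ with $w'\in\FS_n$.
Applying $*$ to the basis in (i), we therefore see that
\begin{equation}\label{basis}
\{\,t_pL_{n+1}^c\mid 1\leq p\leq n+1,\ 0\leq c<r\,\}
\end{equation}
is a basis of $\He_{n+1}$ as a right $\He_n$-module. By $*$ and iteration, $\He_n$ is
also free as a left $\He_a$-module for $a\leq n$. So, for $m\in\He_a$, multiplication
gives an isomorphism
\begin{equation}\label{flat}
m\He_a\otimes_{\He_a}\He_n\cong m\He_n .
\end{equation}

\para\label{para Schur}
An $r$-composition of $n$ is an $r$-tuple $\mu=(\mu^{(1)},\dots,\mu^{(r)})$ of finite
sequences of non-negative integers with total sum $n$. Let $\FS_\mu$ be the Young
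subgroup of the concatenated sequence, let
$a_k=|\mu^{(1)}|+\dots+|\mu^{(k-1)}|$, and put
\[
m_\mu=\Big(\sum_{w\in\FS_\mu}q^{\ell(w)}T_w\Big)\prod_{k=1}^r\prod_{i=1}^{a_k}(L_i-Q_k),
\qquad M^\mu=m_\mu\He_n .
\]
Inserting or deleting parts equal to zero does not change $M^\mu$. For
$\Bm=(m_1,\dots,m_r)$ with all $m_k\geq n$, let $\vL_{n,r}(\Bm)$ be the set of
$r$-compositions of $n$ whose $k$-th component has length $m_k$. The cyclotomic
$q$-Schur algebra is
\[
\Sc_{n,r}=\End_{\He_n}(M_n),\qquad M_n=\bigoplus_{\mu\in\vL_{n,r}(\Bm)}M^\mu ,
\]
and $1_\mu\in\Sc_{n,r}$ denotes the projection onto $M^\mu$. Since $m_k\geq n$,
\begin{equation}\label{all occur}
M^\kappa\in\add M_n\quad\text{for every $r$-composition $\kappa$ of $n$.}
\end{equation}
By \cite[\S6]{DJM}, $\Sc_{n,r}$ is $R$-free of finite rank and is compatible with base
change. It has an anti-involution $\theta$ which fixes each $1_\mu$ and satisfies
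$\theta(f)(m_\mu)=f(m_\nu)^*$ for $f\in1_\mu\Sc_{n,r}1_\nu$. For a module $X$, let
$X^\cas$ be $\Hom_R(X,R)$, made into a left module through $\theta$.

\section{Induction and restriction functors}

\para
As in \cite{W}, we fix $\Bm$ with all $m_k\geq n+1$, and put
$\Bm'=(m_1,\dots,m_{r-1},m_r-1)$. We form $M_{n+1}$ and $\Sc_{n+1,r}$ with $\Bm$, and
$M_n$ and $\Sc_{n,r}$ with $\Bm'$. For $\mu\in\vL_{n,r}(\Bm')$, let
$\g(\mu)\in\vL_{n+1,r}(\Bm)$ be obtained by appending a part $1$ to $\mu^{(r)}$, and put
$\xi=\sum_\mu1_{\g(\mu)}$. We have $m_{\g(\mu)}=m_\mu$, so \eqref{flat} gives
\begin{equation}\label{induced perm}
\xi M_{n+1}=M_n\otimes_{\He_n}\He_{n+1}.
\end{equation}
Define an algebra homomorphism
\[
\iota:\Sc_{n,r}\to\End_{\He_{n+1}}(\xi M_{n+1})=\xi\Sc_{n+1,r}\xi,\qquad
f\mapsto f\otimes1 .
\]
It is injective, since $\iota(f)$ restricts to $f$ on $M_n\subset\xi M_{n+1}$. Letting
$\Sc_{n,r}$ act through $\iota$, we put
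\begin{gather*}
\Res^{n+1}_n(V)=\xi V,\qquad \Ind^{n+1}_n(X)=\Sc_{n+1,r}\xi\otimes_{\Sc_{n,r}}X,\\
\coInd^{n+1}_n(X)=\Hom_{\Sc_{n,r}}(\xi\Sc_{n+1,r},X).
\end{gather*}
The last two functors are the left and right adjoints of the first.

\remark
These are the functors of \cite{W}. There the embedding is specified on generators, by
\[
1_\mu\mapsto1_{\g(\mu)},\qquad E^{(l)}_{(i,k)}\mapsto E^{(l)}_{(i,k)}\xi,\qquad
F^{(l)}_{(i,k)}\mapsto F^{(l)}_{(i,k)}\xi,
\]
where $(i,k)$ labels a part of $\mu\in\vL_{n,r}(\Bm')$ other than the last one. By
definition, $E_{(i,k)}$ and $F_{(i,k)}$ move one unit between this part and the next.
They multiply $m_\mu$ on the left by elements which depend only on $(i,k)$, on these
two parts, and on the sum of the preceding parts. These data are the same for $\mu$ and
$\g(\mu)$, so $\iota$ has the stated values for $l=1$. Over
$\ZZ[q^{\pm1},Q_1,\dots,Q_r]$ the algebras are torsion free, so $\iota$ has the stated
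values on the divided powers too. The general case follows by specialization.

\begin{lem}\label{Lemma dual}
We have $\theta\iota=\iota\theta$, and isomorphisms of functors
\[
\cas\circ\Res^{n+1}_n\cong\Res^{n+1}_n\circ\,\cas,\qquad
\cas\circ\Ind^{n+1}_n\cong\coInd^{n+1}_n\circ\,\cas .
\]
\end{lem}

\begin{proof}
For $f\in1_\mu\Sc_{n,r}1_\nu$, both $\theta\iota(f)$ and $\iota\theta(f)$ lie in
$1_{\g(\nu)}\Sc_{n+1,r}1_{\g(\mu)}$ and send $m_{\g(\mu)}$ to $f(m_\nu)^*$. So they are
equal. The first isomorphism is restriction of linear forms from $V$ to $\xi V$. The
second is the tensor-Hom adjunction, followed by the identification
$\theta:\Sc_{n+1,r}\xi\to\xi\Sc_{n+1,r}$.
\end{proof}

\section{Restricted permutation modules}

In this section, $Q_1,\dots,Q_r$ are arbitrary, and we write $L=L_{n+1}$.

\para
For $0\leq a\leq n+1$, put
\[
W_a=\bigoplus_{p>a}\ \bigoplus_{c=0}^{r-1}t_pL^c\He_n .
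\]
Thus $\He_{n+1}=W_0\supset W_1\supset\dots\supset W_{n+1}=0$ by \eqref{basis}. For
$p>a$, the subalgebra $\He_a$ commutes with $t_p$ and $L$. Hence $\He_aW_a=W_a$.

\begin{lem}\label{Lemma Mackey}
For $1\leq a\leq n$, the map
\[
\beta:\He_a\otimes_{\He_{a-1}}\He_n\to\He_{n+1},\qquad h\otimes h'\mapsto h\,t_a\,h'
\]
is injective, and $\He_{n+1}=W_a\oplus\Im\beta$.
\end{lem}

\begin{proof}
The map is well defined because $t_a$ commutes with $\He_{a-1}$. We claim that
\begin{equation}\label{triangular}
L_a^c\,t_a\equiv t_aL^c\pmod{W_a}\qquad(1\leq a\leq n+1,\ 0\leq c<r).
\end{equation}
This is trivial for $a=n+1$. For $a\leq n$, \eqref{TL} gives
\[
L_a^c\,t_a=T_aL_{a+1}^ct_{a+1}-(q-q^{-1})\sum_{j=1}^cL_a^{c-j}L_{a+1}^jt_{a+1}.
\]
By downward induction, $L_{a+1}^jt_{a+1}\in t_{a+1}L^j+W_{a+1}\subset W_a$ for $j<r$. So
the sum lies in $\He_aW_a=W_a$, and the first term lies in
$t_aL^c+T_aW_{a+1}=t_aL^c+W_{a+1}$. This proves \eqref{triangular}.

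By \eqref{basis} for $\He_{a-1}\subset\He_a$, the source of $\beta$ is a free right
$\He_n$-module with basis $T_p\cdots T_{a-1}L_a^c\otimes1$, where $p\leq a$ and $c<r$.
By \eqref{triangular} and $\He_aW_a=W_a$, the images of these elements are congruent to
$t_pL^c$ modulo $W_a$. They therefore form a basis of $\He_{n+1}/W_a$.
\end{proof}

If $\nu_i^{(k)}>0$, we write $\nu-\ve_{(i,k)}$ for the $r$-composition obtained from
$\nu$ by decreasing $\nu_i^{(k)}$ by one.

\begin{prop}\label{Prop perm}
For every $r$-composition $\nu$ of $n+1$, there is an isomorphism of right
$\He_n$-modules
\[
M^\nu\cong\bigoplus_{(i,k)\,:\,\nu_i^{(k)}>0}\big(M^{\nu-\ve_{(i,k)}}\big)^{\oplus k}.
\]
In particular, the restriction of $M_{n+1}$ to $\He_n$ belongs to $\add M_n$.
\end{prop}

\begin{proof}
The last assertion follows from the first and \eqref{all occur}. We prove the first by
induction on $n+r$.

\smallskip
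\textit{Case 1: $|\nu^{(r)}|=0$.} Then $r\geq2$. For any $N$, let
$\pi:\He_{N,r}\to\He_{N,r-1}$ be the quotient by the ideal generated by
$\prod_{k<r}(T_0-Q_k)$. The central element $z=\prod_{i=1}^N(L_i-Q_r)$ annihilates this
ideal, so we have a homomorphism of right $\He_{N,r}$-modules
\[
\He_{N,r-1}\to\He_{N,r},\qquad\pi(h)\mapsto zh .
\]
It sends the basis of Theorem \ref{Thm known} (i) to the elements
$\prod_i(L_i-Q_r)L_i^{c_i}\cdot T_w$ with $c_i<r-1$. These are linearly independent by
the same theorem, so the map is injective. If $\mu$ is an $r$-composition of $N$ with
$|\mu^{(r)}|=0$ and $\mu'=(\mu^{(1)},\dots,\mu^{(r-1)})$, the map sends $m_{\mu'}$ to
$m_\mu$. Thus $M^\mu$ is the pullback of $M^{\mu'}$ along $\pi$. This applies to $\nu$
and to every $\nu-\ve_{(i,k)}$. Pullback commutes with restriction, so the assertion
follows from the one for $r-1$.

\smallskip
\textit{Case 2: $|\nu^{(r)}|>0$.} Let $\nu^{(r)}_j$ be the last non-zero part of $\nu$.
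Replace it by $0$ to get an $r$-composition $\bar\nu$, of size $a\leq n$. Write
$x_{[u,v]}=\sum_wq^{\ell(w)}T_w$, summed over the permutations of $\{u,\dots,v\}$. Then
\begin{equation}\label{three}
\begin{gathered}
m_\nu=m_{\bar\nu}\,x_{[a+1,n+1]},\qquad
m_{\nu-\ve_{(j,r)}}=m_{\bar\nu}\,x_{[a+1,n]},\\
m_{\nu-\ve_{(i,k)}}=m_{\bar\nu-\ve_{(i,k)}}\,x_{[a,n]}\qquad\text{for }(i,k)\neq(j,r).
\end{gathered}
\end{equation}
We apply $m_\nu$ to the two summands in Lemma \ref{Lemma Mackey}.

For $p>a$, we have $m_\nu t_p=q^{n+1-p}m_\nu$. Also $x_{[a+1,n+1]}=d\,x_{[a+1,n]}$, where
$d=\sum_{p>a}q^{n+1-p}t_p$. Since $m_{\bar\nu}\in\He_a$ commutes with $d$, and $L$
commutes with $\He_n$, we get
\[
m_\nu W_a=\sum_{c=0}^{r-1}m_\nu L^c\He_n=\sum_{c=0}^{r-1}dL^c\,M^{\nu-\ve_{(j,r)}}
\subset W_a .
\]
By \eqref{basis}, the $r$ elements $dL^c$ are right linearly independent over $\He_n$.
So $m_\nu W_a\cong(M^{\nu-\ve_{(j,r)}})^{\oplus r}$. If $a=0$, this finishes the proof.

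Let $a\geq1$. The braid relations give $T_lt_a=t_aT_{l-1}$ for $a<l\leq n$, so
$x_{[a+1,n+1]}t_a=t_ax_{[a,n]}$. Hence
\begin{equation}\label{shift}
m_\nu\,\beta(h\otimes h')=\beta(m_{\bar\nu}h\otimes x_{[a,n]}h').
\end{equation}
In particular, $m_\nu\Im\beta\subset\Im\beta$, and so
$M^\nu=m_\nu W_a\oplus m_\nu\Im\beta$.

The element $x_{[a,n]}$ commutes with $\He_{a-1}$. So, for a right $\He_{a-1}$-module
$X$, we may define $G(X)$ as the image of the endomorphism
$v\otimes h\mapsto v\otimes x_{[a,n]}h$ of $X\otimes_{\He_{a-1}}\He_n$. The functor $G$
preserves direct sums, and $G(M^\kappa)\cong m_\kappa x_{[a,n]}\He_n$ by \eqref{flat}.
As $\He_n$ is free over $\He_{a-1}$, the module
$M^{\bar\nu}\otimes_{\He_{a-1}}\He_n$ embeds in the source of $\beta$. By
\eqref{shift} and the injectivity of $\beta$, we get $m_\nu\Im\beta\cong G(M^{\bar\nu})$.
The inductive hypothesis for $\bar\nu$ and \eqref{three} now give
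\[
m_\nu\Im\beta\cong\bigoplus_{(i,k)}G\big(M^{\bar\nu-\ve_{(i,k)}}\big)^{\oplus k}
\cong\bigoplus_{(i,k)\neq(j,r)}\big(M^{\nu-\ve_{(i,k)}}\big)^{\oplus k},
\]
where the sums run over non-zero parts. These are the remaining summands.
\end{proof}

\section{Biadjointness of induction and restriction functors}

\begin{thm}\label{Thm main}
Let $R$ be a commutative ring, and let $q,Q_1,\dots,Q_r\in R^\times$. Then there is an
isomorphism of functors
\[
\Ind^{n+1}_n\cong\coInd^{n+1}_n .
\]
\end{thm}

\begin{proof}
Write $H=\He_n$, $H'=\He_{n+1}$, $M=M_n$, $M'=M_{n+1}$, $A=\Sc_{n,r}$ and
$B=\Sc_{n+1,r}$. By Theorem \ref{Thm known} (ii), there are isomorphisms of
$(H,H')$-bimodules
\[
\Hom_H(H',H)\cong\Hom_H(H',\Hom_R(H,R))\cong\Hom_R(H',R)\cong H' .
\]
Since $H'$ is free of finite rank over $H$, it follows that
$?\otimes_HH'\cong\Hom_H(H',?)$. So $?\otimes_HH'$ is both left and right adjoint to
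restriction from $H'$ to $H$. By \eqref{induced perm}, we obtain
\begin{align}
B\xi&=\Hom_{H'}(M\otimes_HH',M')\cong\Hom_H(M,M'),\label{Bxi}\\
\xi B&=\Hom_{H'}(M',M\otimes_HH')\cong\Hom_H(M',M).\label{xiB}
\end{align}
These are bimodule isomorphisms, because the adjunctions are natural in $M$ and $M'$.

For a right $H$-module $Y$ and a left $A$-module $X$, consider the map
\begin{gather*}
\Hom_H(M,Y)\otimes_AX\longrightarrow\Hom_A(\Hom_H(Y,M),X),\\
f\otimes v\longmapsto\big(g\mapsto(g\circ f)\,v\big).
\end{gather*}
It is natural in $X$ and $Y$. For $Y=M$, it is the identity of $X$. So it is bijective
for every $Y\in\add M$, and in particular for $Y=M'$, by Proposition \ref{Prop perm}.
For $Y=M'$ it is $B$-linear, by naturality in $Y$. By \eqref{Bxi} and \eqref{xiB}, it is
then an isomorphism $\Ind^{n+1}_n(X)\to\coInd^{n+1}_n(X)$, natural in $X$.
\end{proof}

\para
Let $\omega\in\vL_{n,r}(\Bm')$ have last component $(1^n,0,\dots,0)$. Then
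$M^\omega=\He_n$ and $M^{\g(\omega)}=\He_{n+1}$, so $1_\omega\Sc_{n,r}1_\omega=\He_n$ and
$1_{\g(\omega)}\Sc_{n+1,r}1_{\g(\omega)}=\He_{n+1}$. The Schur functors are
$\Omega_n(X)=1_\omega X$ and $\Omega_{n+1}(V)=1_{\g(\omega)}V$. Over a field, the next
statement is \cite[Corollary 4.15]{W}.

\begin{cor}\label{Cor properties}
Under the hypotheses of Theorem \ref{Thm main}, the following hold.
\begin{enumerate}
\item The functors $\Res^{n+1}_n$ and $\Ind^{n+1}_n$ are exact, preserve finite
generation, and are adjoint to each other on both sides.
\item Both functors commute with $\cas$.
\item $\Omega_n\Res^{n+1}_n(V)$ is the restriction of $\Omega_{n+1}(V)$ to $\He_n$, and
\[
\Omega_{n+1}\Ind^{n+1}_n(X)\cong\He_{n+1}\otimes_{\He_n}\Omega_n(X),
\]
naturally in $V$ and $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Both algebras are finite over $R$, so finite generation is preserved. The rest of (i)
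follows from the theorem, and (ii) from the theorem and Lemma \ref{Lemma dual}. The map
$\iota$ restricts to the inclusion $\He_n\subset\He_{n+1}$ on
$1_\omega\Sc_{n,r}1_\omega$, which gives the first half of (iii). For the second half,
\eqref{Bxi} and the freeness of $H'$ over $H$ give
\[
1_{\g(\omega)}B\xi\cong\Hom_H(M,H')\cong H'\otimes_H\Hom_H(M,H)=H'\otimes_H1_\omega A .
\qedhere
\]
\end{proof}

\section{Restricted and induced Weyl modules}

In this section, $Q_1,\dots,Q_r$ are again arbitrary.

\para\label{para cell}
We recall the cellular basis of \cite[\S6]{DJM}. Let $\vL^+_{n,r}$ be the set of
$r$-partitions of $n$, and let $\geq$ be the dominance order. Order the pairs $(i,k)$
first by $k$ and then by $i$. For $\la\in\vL^+_{n,r}$, let $\CT_0(\la,\mu)$ be the set of
fillings of the diagram of $\la$ with $\mu_i^{(k)}$ entries equal to $(i,k)$, such that
rows weakly increase, columns strictly increase, and entries of the $k$-th component
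have second coordinate at least $k$. This set is empty unless $\la\geq\mu$, and
$\CT_0(\la,\la)$ has a single element $\sT^\la$.

Let $\Ft^\mu$ be the tableau in which $1,\dots,n$ are entered in order along the rows
of $\mu$. For a standard $\la$-tableau $\Ft$, define $d(\Ft)\in\FS_n$ by
$\Ft=\Ft^\la d(\Ft)$, where $\FS_n$ acts on entries from the right. Let $\mu(\Ft)$ be
obtained by replacing each entry of $\Ft$ by the label $(i,k)$ of the row of $\Ft^\mu$
that contains it. For $\sS\in\CT_0(\la,\mu)$ and $\sT\in\CT_0(\la,\nu)$, put
\[
y_\sS=\sum_{\Ft\,:\,\mu(\Ft)=\sS}q^{\ell(d(\Ft))}T_{d(\Ft)},\qquad
\vf_{\sS\sT}(m_\nu h)=y_\sS^*\,m_\la\,y_\sT\,h .
\]
By \cite[Theorem 6.6]{DJM}, the maps $\vf_{\sS\sT}\in1_\mu\Sc_{n,r}1_\nu$ are well
defined and form a cellular basis with respect to $\theta$. Over a field, $\Sc_{n,r}$
is quasi-hereditary, and its standard modules are the cell modules.

The cell module, or Weyl module, $\D_n(\la)$ is the quotient of $\Sc_{n,r}1_\la$ by the
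span of its basis elements of shape $\kappa>\la$. The images $\vf_\sT$ of the
$\vf_{\sT\sT^\la}$ form a basis. We put $\nabla_n(\la)=\D_n(\la)^\cas$. Since
$y_{\sT^\kappa}=1$, a basis element of shape $\kappa$ factors as
$\vf_{\sS\sT}=\vf_{\sS\sT^\kappa}1_\kappa\vf_{\sT^\kappa\sT}$. Consequently, if a module
$X$ satisfies $1_\kappa X=0$ for all $\kappa>\la$, then each $v\in1_\la X$ defines a
homomorphism
\begin{equation}\label{universal}
\D_n(\la)\to X,\qquad\vf_\sT\mapsto\vf_{\sT\sT^\la}\,v .
\end{equation}

\para
Let $\la\in\vL^+_{n+1,r}$ and $\sT\in\CT_0(\la,\g(\mu))$. The largest entry $(m_r,r)$ of
$\sT$ occurs once, in a removable node $x$. Deleting it gives
$\sT'\in\CT_0(\la\setminus x,\mu)$, and $\sT\mapsto(x,\sT')$ is a bijection onto the set
of such pairs. Let $\sT_x$ be the tableau corresponding to $(x,\sT^{\la\setminus x})$.

\begin{lem}\label{Lemma factor}
With this notation,
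$\vf_{\sT\sT^\la}=\iota(\vf_{\sT'\sT^{\la\setminus x}})\,\vf_{\sT_x\sT^\la}$.
\end{lem}

\begin{proof}
The standard tableaux $\Ft$ occurring in $y_\sT$ are obtained from the $\Ft'$ occurring
in $y_{\sT'}$ by placing $n+1$ in $x$. If $p=\Ft^\la(x)$, then
$d(\Ft)=s_ps_{p+1}\cdots s_n\,d(\Ft')$, where $s_i=(i,i+1)$, and the lengths add. So
$y_\sT=q^{n+1-p}t_p\,y_{\sT'}=y_{\sT_x}y_{\sT'}$. On $M^{\g(\la\setminus x)}$, the map
$\iota(\vf_{\sT'\sT^{\la\setminus x}})$ is left multiplication by $y_{\sT'}^*$. Hence
both sides send $m_\la$ to $y_{\sT'}^*y_{\sT_x}^*m_\la$.
\end{proof}

The following is \cite[Theorem 3.4]{W}. The filtration in (i) is the one considered
there, which goes back to \cite{AM} for Specht modules; see also \cite{M2}. Lemma
\ref{Lemma factor} shows at once that its terms are submodules and identifies the
quotients. The passage from (i) to (ii) is Wada's argument in dual form. We order nodes
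from top to bottom, with the first component at the top.

\begin{thm}\label{Thm branching}\
\begin{enumerate}
\item Let $x_1,\dots,x_s$ be the removable nodes of $\la\in\vL^+_{n+1,r}$, from top to
bottom. There is a filtration
\[
\Res^{n+1}_n\D_{n+1}(\la)=V_1\supset\dots\supset V_{s+1}=0,\qquad
V_j/V_{j+1}\cong\D_n(\la\setminus x_j).
\]
\item Let $R$ be a field, and let $x_1,\dots,x_s$ be the addable nodes of
$\mu\in\vL^+_{n,r}$, from bottom to top. There is a filtration
\[
\Ind^{n+1}_n\D_n(\mu)=V_1\supset\dots\supset V_{s+1}=0,\qquad
V_j/V_{j+1}\cong\D_{n+1}(\mu\cup x_j).
\]
\item If $R$ is a field, then $\Res^{n+1}_n\nabla_{n+1}(\la)$ and
$\coInd^{n+1}_n\nabla_n(\mu)$ have the dual filtrations, with quotients
$\nabla_n(\la\setminus x_j)$ and $\nabla_{n+1}(\mu\cup x_j)$ respectively.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $\la_j=\la\setminus x_j$, so that $\la_1<\dots<\la_s$. The module
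$V=\xi\D_{n+1}(\la)$ has as a basis the $\vf_\sT$ with
$\sT\in\bigcup_\mu\CT_0(\la,\g(\mu))$. Let $V_j$ be spanned by those for which $\sT'$ has
shape $\la_l$ with $l\geq j$. By downward induction, suppose that $V_{j+1}$ is a
submodule. If $1_\mu(V/V_{j+1})\neq0$, then $\CT_0(\la_l,\mu)\neq\emptyset$ for some
$l\leq j$, and so $\mu\leq\la_j$. Thus \eqref{universal} applies to the image of
$\vf_{\sT_{x_j}}$, and gives a homomorphism $\D_n(\la_j)\to V/V_{j+1}$. By Lemma
\ref{Lemma factor}, it sends $\vf_{\sT'}$ to $\vf_\sT+V_{j+1}$. So it maps a basis
bijectively onto a basis of $V_j/V_{j+1}$. Hence $V_j$ is a submodule, and
$V_j/V_{j+1}\cong\D_n(\la_j)$.

(ii) Write $X^\theta$ for a left module $X$ made into a right module through $\theta$.
List $\vL^+_{n+1,r}$ in a total order refining dominance, smallest first. The cell
ideals of $\Sc_{n+1,r}$, multiplied by $\xi$, give a descending filtration of the
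bimodule $\Sc_{n+1,r}\xi$ whose quotients are, in this order,
\[
\D_{n+1}(\la)\otimes_R\big(\Res^{n+1}_n\D_{n+1}(\la)\big)^\theta .
\]
The space $\Tor_i^{\Sc_{n,r}}(\D_n(\kappa)^\theta,\D_n(\mu))$ is dual to
$\Ext^i_{\Sc_{n,r}}(\D_n(\mu),\nabla_n(\kappa))$. As in any quasi-hereditary algebra
\cite[Proposition A2.2]{D}, the latter is $R$ if $i=0$ and $\kappa=\mu$, and is zero
otherwise. By (i), the functor $?\otimes_{\Sc_{n,r}}\D_n(\mu)$ is therefore exact on
this filtration. It takes the quotient indexed by $\la$ to $\D_{n+1}(\la)$ if $\la$ is
obtained by adding a node to $\mu$, and to zero otherwise. Since
$\mu\cup x_1<\dots<\mu\cup x_s$, this proves (ii).

(iii) Apply $\cas$ and Lemma \ref{Lemma dual}.
\end{proof}

\section{Categorification of the Fock space}

\para
Let $R$ be a field, let $q^2$ be a primitive $e$-th root of unity with $e\geq2$, and let
$Q_k=q^{2s_k}$ for some $\Bs=(s_1,\dots,s_r)\in\ZZ^r$. The node in row $a$ and column
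$b$ of the $k$-th component is an $i$-node, for $i\in\ZZ/e\ZZ$, if $b-a+s_k\equiv i$.
The Fock space $\mathcal F[\Bs]$ has a $\CC$-basis $|\la,\Bs\rangle$ indexed by all
$r$-partitions. It is an $\widehat{\mathfrak{sl}}_e$-module \cite{JMMO} with
\[
e_i|\la,\Bs\rangle=\sum_x|\la\setminus x,\Bs\rangle,\qquad
f_i|\la,\Bs\rangle=\sum_x|\la\cup x,\Bs\rangle,
\]
where $x$ runs over the removable, respectively addable, $i$-nodes of $\la$.

Enlarging $\Bm$ does not change $\add M_n$, by \eqref{all occur}. The resulting Morita
equivalence is truncation by a sum of idempotents $1_\mu$, and it preserves Weyl
modules. We may therefore choose $\Bm$ separately for each $n$, and regard our functors
as acting on $\mathcal C=\bigoplus_{n\geq0}\Sc_{n,r}\cmod$.

By Lyle and Mathas \cite{LM}, two Weyl modules lie in the same block if and only if
their $r$-partitions have the same number of $i$-nodes for every $i$. Following
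\cite[\S5]{W}, let $\iInd$ and $\iRes$ be the summands of induction and restriction
which raise, respectively lower, the number of $i$-nodes of a block by one and keep the
other numbers fixed. We recover \cite[Corollary 5.7]{W}.

\begin{cor}
The functors $\iRes$ and $\iInd$ are exact and biadjoint. The isomorphism
\[
\CC\otimes_\ZZ K_0(\mathcal C)\to\mathcal F[\Bs],\qquad
[\D_n(\la)]\mapsto|\la,\Bs\rangle,
\]
identifies the operators they induce with $e_i$ and $f_i$.
\end{cor}

\begin{proof}
Projections onto blocks are exact and self-adjoint, so the first assertion follows from
Corollary \ref{Cor properties} (i). The classes of the standard modules form a basis of
$K_0(\mathcal C)$. Projecting the filtrations of Theorem \ref{Thm branching} onto blocks
gives the formulas for $e_i$ and $f_i$.
\end{proof}

\remark
In \cite[\S6]{W}, the functors are compared with the Bezrukavnikov-Etingof functors for
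rational Cherednik algebras. The only properties of $\Res^{n+1}_n$ and $\Ind^{n+1}_n$
used there are those in Corollary \ref{Cor properties}, so that argument applies without
change.

\end{document}
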